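\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{crl}{Corollary}
\newtheorem{cnj}{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\crn}{\operatorname{cr}}
\title{A Domination Theorem for Meander Diagrams of Knots and an Exponential Lower Bound for Links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A meander diagram is a knot diagram made of two simple arcs. We prove that every knot with $n$ crossings is the target of a degree one map from a knot which has a meander diagram of size polynomial in $n$. The two knots can be chosen to share their finite type invariants up to any fixed order. We also show that the corresponding statement for links fails by an exponential amount.
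\end{abstract}

\section{Introduction}

Every knot has a diagram which is the union of two simple arcs \cite{AST,BM,EHLN,Owad}. Even-Zohar, Hass, Linial and Nowik call these meander diagrams, and use them to prove that potholder curves carry all knots \cite{EHLN}. The known constructions are expensive: Belousov's bound for a knot with $n>10$ crossings is $0.31\cdot 1.558^n$ \cite{Bel}. It is an open problem whether polynomially many crossings always suffice.

We do not settle this problem for isotopy classes of knots. We settle the version in which a knot may be replaced by one that dominates it, that is, maps onto it with degree one. Theorem \ref{main} gives a polynomial bound in this setting. It follows that no invariant which is monotone under domination can prove a superpolynomial lower bound for the original problem.

For a link with unknotted components, one can ask for a diagram in which each component is a simple closed curve. These always exist \cite{BM,LJ}. Theorem \ref{links} shows that they can require exponentially many crossings, even when we may pass to a dominating link. The closest earlier result is that of Hass, Snoeyink and Thurston on unknots whose embedded spanning disks are all exponentially large \cite{HST}. Our argument is group theoretic, which is why it survives domination.

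After these examples, we show in Theorem \ref{vass} that the dominating knot can be given the same finite type invariants as the original knot, up to any fixed order. The last section proves Theorem \ref{main}. It combines three-page presentations, as in the work of Dynnikov \cite{Dyn}, with Johnson's device of threading a band through labelled curves in order to conjugate its label \cite{Joh}.

\section{The Construction}

All knots are oriented, and $\crn(K)$ denotes the crossing number. We write $\pi(K)$ for the knot group.

\begin{dfn}
A $k$-arc diagram is a knot diagram whose underlying curve has been cut at $k$ points, none of them crossings, into $k$ arcs without self-crossings. A meander diagram is a $2$-arc diagram. We let $m(K)$ denote the least number of crossings in a meander diagram of $K$.
\end{dfn}

\begin{dfn}
A knot $K'$ dominates a knot $K$ if there is a surjection $\pi(K')\to\pi(K)$ taking a meridian and preferred longitude of $K'$ to a meridian and preferred longitude of $K$.
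\end{dfn}

Knot exteriors are aspherical. Such a surjection is therefore induced by a map of exteriors which is a homeomorphism on the boundary, and so has degree one. Domination is transitive, and $K\# J$ dominates $K$ for every $J$.

\begin{thm}\label{main}
There is a polynomial $P$ such that every knot $K$ is dominated by a knot $K'$ with $m(K')\leq P(\crn(K))$.
\end{thm}

The proof is in Section \ref{proof}. Here we record a consequence, and then set up the tools from which $K'$ is built.

\begin{crl}
Let $\phi$ be a real valued knot invariant such that $\phi\leq m$, and such that $\phi(K')\geq\phi(K)$ whenever $K'$ dominates $K$. Then $\phi(K)\leq P(\crn(K))$ for all $K$.
\end{crl}

\begin{proof}
With $K'$ as in Theorem \ref{main}, we have $\phi(K)\leq\phi(K')\leq m(K')\leq P(\crn(K))$.
\end{proof}

Our first tool shows that any bounded number of arcs is as good as two. The move in its proof is the usual one for producing meander diagrams \cite{AST,EHLN}.

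\begin{lem}\label{merge}
If $K$ has a $k$-arc diagram with at most $N$ crossings, where $k\geq3$ and $N\geq2$, then it has a $(k-1)$-arc diagram with at most $N^2$ crossings.
\end{lem}

\begin{proof}
Let $A,B,C$ be three consecutive arcs. Suppose that $B$ has $a$ crossings with $A$ and $b$ other crossings. Take the last crossing of $B$ with $A$. Push the strand of $A$ along $B$, as a thin finger, until it crosses $C$ just beyond the endpoint of $B$. If this strand was over $B$, the finger goes over everything it meets, and otherwise it goes under everything. This is an isotopy of the knot.

Repeat this for the remaining crossings of $B$ with $A$, from last to first, nesting each finger inside the previous ones. The arc $A$ stays simple and no longer crosses $B$, so $A\cup B$ is now a simple arc. Each finger adds at most $2b$ crossings. Since $a+b\leq N$, the new total is at most $N+N^2/2\leq N^2$.
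\end{proof}

\begin{dfn}
A labelling of an oriented diagram by a group $G$ assigns an element of $G$ to each Wirtinger arc, subject to the following rule. When a strand labelled $x$ passes under a strand labelled $y$ at a crossing of sign $\varepsilon$, its label becomes $y^{-\varepsilon}xy^{\varepsilon}$. We say that the strand reads $y^\varepsilon$ there. The word of a segment of the diagram is the product of the elements it reads, in order.
\end{dfn}

A labelling of a based diagram of $K'$ is the same as a homomorphism $\pi(K')\to G$. The meridian goes to the label at the base point, and the blackboard longitude goes to the word of the whole knot.

By a band we mean two adjacent parallel strands of a diagram with opposite orientations. One end of the band is called its root. We say that the band has label $x$ at some place if both of its strands have label $x$ there.

\begin{lem}\label{thread}
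Suppose that a band $\alpha$, coming from its root with label $x$, crosses a band $\beta$ with label $y$. For each $g\in\{1,y,y^{-1}\}$, the four crossings can be chosen and labelled so that the following hold.
\begin{itemize}
\item[1)] The strand of $\alpha$ oriented away from the root has word $g$, and the other has word $g^{-1}$. Beyond the crossing, $\alpha$ has label $g^{-1}xg$.
\item[2)] Both strands of $\beta$ have trivial word, so $\beta$ has label $y$ on both sides.
\end{itemize}
\end{lem}

\begin{proof}
For $g=1$, let $\alpha$ pass over both strands of $\beta$. Otherwise let $\alpha$ pass under one strand of $\beta$ and over the other. The strands of $\beta$ have opposite orientations, so the two choices give $g=y$ and $g=y^{-1}$. In every case, a strand of $\beta$ either passes over both strands of $\alpha$, or passes under both at a place where they have equal labels and opposite orientations. Its word is therefore trivial.
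\end{proof}

In this situation we call $\alpha$ active and $\beta$ passive, and we say that $\alpha$ reads $g$.

\begin{dfn}
A finite nonempty family of disjoint oriented arcs, properly embedded in a half-plane, is balanced if its endpoints are alternately initial and terminal along the boundary line.
\end{dfn}

\begin{lem}\label{close}
A balanced family in the lower half-plane can be completed to a single oriented simple closed curve by disjoint semicircles in the upper half-plane.
\end{lem}

\begin{proof}
This is clear for one arc. If there are more, choose an arc whose endpoints $s,t$ are consecutive. Without it the family is still balanced, and we complete that family by induction. Name $s$ and $t$ so that $r,s,t$ are consecutive for some other endpoint $r$. Move the end of the semicircle at $r$ to $t$, and join $r$ to $s$ by a new semicircle. The semicircles remain disjoint and the curve remains connected. The orientations agree, because $r$ and $t$ are endpoints of the same kind and $s$ is of the other kind.
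\end{proof}

\section{Some Examples}

We now show that Theorem \ref{main} has no analogue for links drawn with simple components. Let $F_j$ be the Fibonacci numbers, with $F_1=F_2=1$.

Take four vertical strands. Join them at the top in the pairs $\{1,2\},\{3,4\}$ and at the bottom in the pairs $\{2,3\},\{1,4\}$, without crossings. The result is an unknot $A$. The middle level is a sphere $S$ meeting $A$ in four points. Let $c_{12}$ and $c_{23}$ be the round curves on $S$ about the indicated pairs of points.

The double cover of $S^3$ branched over $A$ is $S^3$, and $S$ lifts to a Heegaard torus. The curves $c_{12}$ and $c_{23}$ lift to meridians of the two solid tori, which we take as a basis for the homology of the torus. The half twists on $S$ about these curves lift to Dehn twists. A suitable product $\psi$ of two half twists therefore lifts to
$$\begin{pmatrix}2&1\\1&1\end{pmatrix}.$$

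\begin{dfn}
For $k\geq2$, let $B_k=\psi^k(c_{12})$ and $L_k=A\cup B_k$.
\end{dfn}

The curve $B_k$ lies on a sphere, so both components of $L_k$ are unknotted. An isotopy near $S$ makes $B_k$ round again, at the cost of inserting a braid of length $2k$ above it and the inverse braid below it. Thus $L_k$ has a diagram with $4k+4$ crossings. In the branched cover, $B_k$ lifts to two parallel $(F_{2k+1},\pm F_{2k})$ torus knots, which are exchanged by the covering involution.

\begin{thm}\label{links}
Let $A'\cup B'$ be a two-component link whose group surjects onto the group of $L_k$, with meridians of $A'$ going to meridians of $A$ and meridians of $B'$ going to meridians of $B_k$. Then every diagram of $A'\cup B'$ in which $A'$ does not cross itself has at least $F_{2k}$ crossings. In particular, this holds for $L_k$ itself.
\end{thm}

\begin{proof}
Suppose that $B'$ consists of $N$ Wirtinger arcs in such a diagram. The component $A'$ passes only under $B'$, so each Wirtinger generator of $A'$ is the previous one conjugated by a generator of $B'$ or its inverse. The link group is thus generated by one meridian of $A'$ and $N$ meridians of $B'$. It follows that the group $G$ of $L_k$ is generated by one meridian $a$ of $A$ and meridians $b_1,\dots,b_N$ of $B_k$.

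The group of the preimage of $B_k$ in the branched cover is the kernel of the map $G/\langle\!\langle a^2\rangle\!\rangle\to\Z/2$ which sends $a$ to $1$ and each $b_j$ to $0$. By the Reidemeister--Schreier method, this kernel is generated by the elements $b_j$ and $ab_ja^{-1}$. For each $j$, these two elements are meridians of different components of the preimage. Filling in one component shows that the group of the $(F_{2k+1},\pm F_{2k})$ torus knot is generated by $N$ meridians.

Rost and Zieschang proved that the group of the $(p,q)$ torus knot cannot be generated by fewer than $\min(|p|,|q|)$ meridians \cite{RZ}. Hence $N\geq F_{2k}>1$. Each of the $N$ arcs ends at a different crossing, which gives the result.
\end{proof}

\section{Finite Type Invariants}

Domination need not preserve finite type invariants, but any bounded range of them can be corrected at polynomial cost.

\begin{lem}\label{sum}
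For any two knots, $m(K_1\#K_2)\leq m(K_1)+m(K_2)$.
\end{lem}

\begin{proof}
Take meander diagrams on the sphere, with arcs $A_i$ and $B_i$ for $K_i$. Cut the first at the point where $A_1$ ends, cut the second at the point where $A_2$ begins, and form the connected sum there. The arcs $A_1\cup A_2$ and $B_2\cup B_1$ are simple.
\end{proof}

\begin{thm}\label{vass}
For each $d$ there is a polynomial $P_d$ with the following property. Every knot $K$ is dominated by a knot $K''$ such that $m(K'')\leq P_d(\crn(K))$, and such that all finite type invariants of order $\leq d$, with values in any abelian group, agree on $K$ and $K''$.
\end{thm}

\begin{proof}
Identify two knots when all such invariants agree on them. By the work of Gusarov and Habiro \cite{Gus,Hab}, the classes form a finitely generated abelian group $\mathcal G_d$ under connected sum, and the map $K\mapsto[K]$ is itself an invariant of order $\leq d$. Write $\mathcal G_d=\Z^r\oplus T$ with $T$ finite. Fix a finite set of knots representing the basis vectors of $\Z^r$, their negatives, and the elements of $T$.

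Let $K'$ be given by Theorem \ref{main}. Bar-Natan proved that a real valued invariant of order $\leq d$ is $O(c^d)$ on knots with $c$ crossings \cite{BN}. The coordinates of $[K]-[K']$ in $\Z^r$ are therefore polynomially bounded in $\crn(K)$. So this class is represented by a sum $J$ of polynomially many knots from our fixed set. The knot $K''=K'\#J$ dominates $K$ and has $[K'']=[K]$, and Lemma \ref{sum} bounds $m(K'')$.
\end{proof}

\section{The Proof of Theorem \ref{main}}\label{proof}

We may assume that $K$ is nontrivial. In this section, ``polynomially many'' means at most a fixed polynomial in $\crn(K)$.

The plan is to cut $K$ into arcs of three colors, with no crossings within a color, and then to reconnect the arcs so that each color is traversed all at once. This changes the knot. However, it preserves the map to $\pi(K)$, provided that all the loose ends have first been given the same label.

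\begin{dfn}
A folded diagram is a knot diagram in the plane with the following properties.
\begin{itemize}
\item[1)] The part above the horizontal axis consists of small disjoint caps, each joining two consecutive points where the diagram meets the axis.
\item[2)] The arcs below the axis have three colors, and the arcs of each color form a balanced family.
\end{itemize}
\end{dfn}

\begin{lem}\label{fold}
$K$ has a folded diagram with polynomially many caps and crossings.
\end{lem}

\begin{proof}
Realize $K$ as a polygon with polynomially many edges. Seifert's algorithm gives it a connected oriented spanning surface $F$ made of polynomially many flat triangles (see \cite{HL}). Choose a forest in the $1$-skeleton which joins each interior vertex to the boundary by a unique path, and delete from the dual graph the edges which cross this forest. The remaining graph $\Gamma$ is a spine of $F$, with valence at most three. We shrink $F$ to a thin neighborhood of $\Gamma$.

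A generic projection of $\Gamma$ has polynomially many crossings, and the strip of $F$ along each edge of $\Gamma$ is folded at most once. Replace each fold by a half twist. Turn over each vertex disk whose orientation disagrees with that of the plane, at a bounded cost in crossings and half twists. Since $F$ is oriented, each strip now has an even number of half twists, and we replace them by curls. We obtain a polygonal diagram of $\Gamma$ with polynomially many segments, such that $F$ is its flat thickening and is oriented like the plane. This diagram has at least one crossing, because $K$ is nontrivial.

We may assume that the crossings have distinct first coordinates. Draw the graph of a piecewise linear function through all of them, with polynomially many segments, transverse to the diagram and missing the vertices of $\Gamma$. It meets the diagram in polynomially many points. Straighten it to the horizontal axis.

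Near each crossing, redraw the over-strand so that it rises through the axis, arches over the under-strand, falls through the axis, and rises through it again. The axis now cuts $\Gamma$ into pieces of three colors: the pieces below the axis, the arches, and the other pieces above the axis. Every crossing involves two different colors.

The axis also cuts $K=\partial F$ into arcs, which inherit these colors. Each end of a piece of $\Gamma$ gives two consecutive endpoints of arcs of $K$, one initial and one terminal. The pieces of a given color all lie on one side of the axis, and $F$ is oriented like the plane. So for that color the initial endpoint is always on the left, or always on the right. Each color is therefore balanced.

Lift the arches into a half-plane tilted slightly upward from the axis. Now $K$ lies in three half-planes with a common boundary, one for each color. Rotate these about the axis, without letting them meet, until all three project onto the lower half-plane. Isotope the arcs in each of them to semicircles. Finally, pull each point of $K$ on the axis out into a small cap, in general position. Any crossing created by this last step is between the two arcs at that point, and they have different colors. Two arcs cross a bounded number of times, so this is the required diagram.
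\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $D$ be given by Lemma \ref{fold}, with $M$ caps and $N$ crossings. Give it the Wirtinger labelling by $\pi(K)$. Number the caps $0,\dots,M-1$ along $K$. Take cap $0$ as the base point, let $\mu$ be its label, and let $\lambda$ be the corresponding preferred longitude.

Let $z_i$ be the word read from the base point through the first $i$ undercrossings. The Wirtinger generators are
$$x_i=z_i^{-1}\mu z_i,\qquad 0\leq i<N,$$
and each $z_i$ is a product of at most $N$ of the elements $x_0^{\pm1},\dots,x_{N-1}^{\pm1}$. Let $w_j$ be the word from the base point to cap $j$. It is one of the $z_i$, and cap $j$ has label $w_j^{-1}\mu w_j$. We have $w_0=1$. We also put $w_M=z_N$, which is $\lambda$ times a power of $\mu$.

\medskip\noindent Step 1.
In the strip $\mathbb R\times[0,3]$, draw three polygonal paths with the following vertices:
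\begin{align*}
\gamma_0&:\ (0,0),\ (0,3),\\
\gamma_1&:\ (5,3),\ (5,1),\ (-1,1),\\
\gamma_2&:\ (2,3),\ (2,\tfrac12),\ (3,\tfrac12),\ (3,2).
\end{align*}
They cross only at $p=(3,1)$, $q=(2,1)$ and $r=(0,1)$. The path $\gamma_1$ meets $p,q,r$ in that order. The path $\gamma_2$ meets $q$ and then $p$. The path $\gamma_0$ meets only $r$.

Shrink $D$ so that its caps are near the origin. Delete the caps, and extend the $M$ pairs of loose ends as parallel bands along $\gamma_0$, up to height $3$. These bands have their roots on the axis, and each strand keeps the color of the arc it extends.

Along each of $\gamma_1$ and $\gamma_2$, draw $N$ parallel bands numbered $0,\dots,N-1$. These have their roots at height $3$, and each is closed off at its far end to form a single arc. The arcs along $\gamma_1$ get a fourth color and those along $\gamma_2$ a fifth. We orient them so that both families are balanced.

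At $p$, $q$ and $r$, declare the bands along $\gamma_1$, $\gamma_2$ and $\gamma_0$, respectively, to be active, and the others to be passive. Near each of these points, make every active band zigzag, within its own lane, so that it traverses the whole set of passive bands $2N+1$ times. Below height $3$, each of the five colors is then a balanced family. There are $O((M+N)N^2)$ crossings so far.

\medskip\noindent Step 2.
We choose and label the new crossings, keeping the labels of $D$. Give band $i$ along $\gamma_1$ the label $\mu$ before $p$ and the label $x_i$ after $p$. Give band $i$ along $\gamma_2$ the label $\mu$ before $q$ and the label $x_i$ after $q$. Give the band from cap $j$ the label $w_j^{-1}\mu w_j$ before $r$ and the label $\mu$ after $r$.

Because of the order in which the paths meet, the passive bands at each of $p$, $q$ and $r$ have the labels $x_0,\dots,x_{N-1}$. By Lemma \ref{thread}, an active band can read any one of the elements $1,x_0^{\pm1},\dots,x_{N-1}^{\pm1}$ on each traverse, without disturbing these labels. It can therefore read any $z_i^{\pm1}$ in total.

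Let band $i$ along $\gamma_1$ read $z_i$ at $p$, let band $i$ along $\gamma_2$ read $z_i$ at $q$, and let the band from cap $j$ read $w_j^{-1}$ at $r$. These are exactly the conjugations that our labels call for. We thus have a labelling of everything below height $3$, and every loose end has label $\mu$.

We next compute the words of the arcs below height $3$. An arc of the fourth or fifth color has word $z_iz_i^{-1}=1$. For $1\leq j<M$, the extension of the arc of $D$ from cap $j-1$ to cap $j$ has word
$$w_{j-1}\cdot(w_{j-1}^{-1}w_j)\cdot w_j^{-1}=1.$$
The one remaining arc, which returns to cap $0$, has word
$$w_{M-1}\cdot(w_{M-1}^{-1}w_M)\cdot w_0^{-1}=w_M.$$

\medskip\noindent Step 3.
By Lemma \ref{close}, complete each color to a simple closed curve using semicircles above height $3$. From each color, delete one semicircle which is not covered by another of the same color. Extend the ten resulting ends vertically to a horizontal line above all the semicircles. Each color is now one simple arc.

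Above that line, join the terminal end of each color to the initial end of the next color, cyclically, by a semicircle of the former color. Perturb to general position, and choose all crossings above height $3$ arbitrarily. We obtain a $5$-arc diagram of a knot $K'$, with polynomially many crossings. Three applications of Lemma \ref{merge} show that $m(K')$ is polynomially bounded.

\medskip\noindent Step 4.
Label everything above height $3$ by $\mu$. This satisfies the rule at all the crossings there, so we have a homomorphism $\rho:\pi(K')\to\pi(K)$. It is surjective, because every $x_i$ occurs as a label.

Take a base point above height $3$, and let $\mu'$ and $\lambda'$ be the meridian and preferred longitude of $K'$ there. Then $\rho(\mu')=\mu$. By Step 2, the word of $K'$ is a product of powers of $\mu$ and a single factor $w_M$. Since $\lambda$ commutes with $\mu$, it follows that $\rho(\lambda')=\lambda\mu^s$ for some integer $s$. Both $\rho(\lambda')$ and $\lambda$ lie in the commutator subgroup, so $s=0$. Thus $K'$ dominates $K$.
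\end{proof}

Nothing in this proof makes $\rho$ injective, and we expect that the passage to a dominating knot cannot be avoided.

\begin{cnj}
No polynomial in $\crn(K)$ bounds $m(K)$ for all knots $K$.
\end{cnj}

\end{document}
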